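# Beating Greedy for Stochastic Matching with Patience on General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stochastic matching with patience: edges exist independently with known probabilities, an edge that is probed and found to exist must be matched, and each vertex tolerates a limited number of probes. For the original, unweighted problem on general graphs, the best known approximation ratio has been the 1/2 of the greedy algorithm since 2010. We give a polynomial-time 0.5005-approximation for arbitrary probabilities and patience values. Our first step reduces the problem to bipartite graphs and to graphs with small edge probabilities. Our second step is a 0.52-approximation for general graphs with probabilities at most 0.01, which also allows arbitrary edge weights. It rounds an LP over single-vertex probing policies, letting each vertex probe only the vertices that follow it in a random order. A negative result shows the limits of the reduction.

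## 1. Introduction

Stochastic matching with patience was introduced by Chen et al. (2009) to model kidney exchange and online dating. In both applications, a platform can estimate whether two participants are compatible, but finds out only through a costly test. A successful test commits the pair, and a participant who goes through too many unsuccessful tests leaves. In kidney exchange any two patient–donor pairs may be compatible, so the graph need not be bipartite.

**Description of the problem.** Each edge $e$ exists independently with probability $p_e$, and each vertex $v$ has a *patience* $\theta_v$. An algorithm adaptively *probes* edges between unmatched vertices, at most $\theta_v$ of them at each vertex $v$. It must match every probed edge that exists. The objective is the expected size of the matching, and the benchmark is the best adaptive algorithm.

**The barrier at 1/2.** The greedy algorithm probes edges in decreasing order of probability. Chen et al. (2009) proved that it is 1/4-approximate, and Adamczyk (2011) established the tight ratio of 1/2. This ratio has been beaten when there are no patience constraints (Costello et al. 2012) and when the graph is bipartite (Derakhshan et al. 2026). To our knowledge, it has remained open whether 1/2 can be beaten for the problem as originally posed.

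### 1.1. Our Contributions

We answer this question positively. The constants have not been optimized.

**Theorem 1.** *There is a randomized polynomial-time 0.5005-approximation for unweighted stochastic matching on general graphs, with arbitrary probabilities and patience values.*

**Table 1.** Approximation ratios with patience constraints on all vertices. Our results are in bold.

| | Unweighted | Edge-weighted |
|---|---|---|
| Bipartite | 0.58 (Derakhshan et al. 2026) | 0.58 (Derakhshan et al. 2026) |
| General, all $p_e\le0.01$ | 0.5 → **0.52** | 0.395† → **0.52** |
| General | 0.5 (Adamczyk 2011) → **0.5005** | 0.395† (Pollner et al. 2022) |

† This bound requires every patience to be at least 2; see Derakhshan et al. (2026).

#### 1.1.1. A reduction to two special cases.

We show that beating 1/2 on bipartite graphs and on graphs with small probabilities suffices to beat 1/2 in general **(Section 4)**. Suppose greedy earns close to half of the optimum, and little value is left once it has processed the large probabilities. Then almost every edge matched by the optimal algorithm has exactly one endpoint among the vertices that greedy has used up. We can sample this vertex set by simulating greedy, which costs no patience, and then run a bipartite algorithm across the resulting cut.

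#### 1.1.2. A new subroutine for small probabilities.

**Theorem 2.** *If $p_e\le0.01$ for all edges, there is a randomized polynomial-time 0.52-approximation on general graphs, with arbitrary nonnegative edge weights and patience values.*

The proof **(Section 5)** builds on the key idea of Brubach, Grammel, Ma, and Srinivasan (2019), who study online bipartite matching. They use an LP with a variable for each probing policy of a single customer, and solve it with a single-customer algorithm as the separation oracle. They then follow a sampled policy, simulating any probe that has become unavailable.

We give such a policy to every vertex of a general graph. A vertex now both makes and receives offers, and the two roles draw on the same patience. Simulation keeps the offers of different vertices independent, which lets us bound the resulting conflicts.

#### 1.1.3. Negative results.

The gain from our reduction is at most the probability threshold that it uses, even with optimal subroutines **(Section 6)**. We do not beat 1/2 when weights and probabilities are both arbitrary.

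## 2. Further Related Work

**Edge weights with patience.** Bansal et al. (2012) gave a 1/4-approximation for weighted general graphs. Later ratios include 0.31 (Baveja et al. 2018) and, for patience at least 2, 0.382 (Brubach et al. 2021) and 0.395 (Pollner et al. 2022). All of these round an LP with one variable per edge.

**LPs over probing policies.** Borodin et al. (2020) also developed LPs of this kind for online matching with probing. Derakhshan et al. (2026) extended the approach to bipartite graphs with patience on both sides, and we use their algorithm as a black box.

**Unlimited patience.** On unweighted general graphs, Aronson et al. (1995) beat 1/2 with a randomized greedy algorithm, and Costello et al. (2012) obtained 0.573 for known independent probabilities. With weights, Gamlath et al. (2019) obtained $1-1/\mathrm e$ on bipartite graphs. Fu et al. (2021) and MacRury and Ma (2024) obtained 8/15 and 0.535 on general graphs. These last two papers also process vertices in random order, but each vertex probes earlier vertices, whereas ours probe later ones.

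**Related techniques.** Our charging argument refines the exchange argument of Adamczyk (2011). In a deterministic graph, a maximal matching of about half the optimal size covers exactly one endpoint of most optimal edges, a fact used in streaming algorithms (Konrad et al. 2012). Section 4 proves a stochastic analogue. Our exponential attenuation is adapted from Lee and Singla (2018).

## 3. Problem Definition and Notation

An instance consists of a simple graph $G=(V,E)$, probabilities $p_e\in(0,1]$, and integers $\theta_v\ge1$. We may assume $\theta_v\le|V|$. The independent variables $X_e\sim\mathrm{Bernoulli}(p_e)$ indicate which edges exist. Edges have weights $w_e\ge0$ in Section 5 and unit weights elsewhere.

A vertex $v$ is *dead* once it is matched or $\theta_v$ of its edges have been probed, and *alive* otherwise. An edge can be probed at most once, and only while both endpoints are alive. To *simulate* a probe of $e$ is to flip a private coin of bias $p_e$, which uses no patience and earns nothing.

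We write $\mathsf{OPT}$ for the expected reward of an optimal adaptive algorithm, which we may take to be deterministic. An algorithm is *$c$-approximate* if its expected reward is at least $c\cdot\mathsf{OPT}$ on every instance. We use the following result.

**Theorem 3** (Derakhshan et al. 2026, Theorem 1.1). *For every fixed $\varepsilon>0$, there is a polynomial-time $(1-\varepsilon)(19-67\mathrm e^{-3})/27$-approximation on bipartite graphs with arbitrary patience values on both sides.*

Since $(19-67\mathrm e^{-3})/27>0.5801$, this gives a 0.58-approximation.

### 3.1. Outline for the Rest of the Paper

Section 4 presents the reduction in terms of two black boxes and derives Theorem 1. Section 5 constructs the black box for small probabilities, and Section 6 gives the negative result. All lemmas are proved in Appendix A.

## 4. Algorithm for General Graphs

Fix thresholds $\tau_0,\tau_1\in(0,1)$ with $\tau_1(1+\tau_1)\le\tau_0$. Let SmallBB be $\gamma$-approximate on instances whose probabilities are at most $\tau_0$. Let BipartiteBB be $\beta$-approximate on bipartite instances. We assume $\beta,\gamma>1/2$.

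### 4.1. Three Candidate Algorithms

Fix an ordering of the edges by nonincreasing probability. The procedure Greedy$(\tau)$ scans the edges with $p_e>\tau$ in this order and probes each edge whose endpoints are both alive. Let $A(\tau)$ be the expected size of its matching. Our candidates are as follows.

1. **Greedy.** Run Greedy$(0)$.
2. **Hybrid.** Run Greedy$(\tau_0)$. Then run SmallBB on the *residual instance*, which consists of the alive vertices, their remaining patience, and the edges between them with $p_e\le\tau_0$.
3. **Cut.** Simulate an entire run of Greedy$(\tau_1)$, and let $S$ be the set of vertices that are dead in the simulation. Run BipartiteBB on the edges between $S$ and $V\setminus S$, with the original patience values.

**Theorem 4.** *Choose Greedy, Hybrid, and Cut with probabilities proportional to $2\beta/\tau_1$, $\beta/(\gamma-1/2)$, and $1$, respectively. The resulting algorithm has approximation ratio at least*
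$$\frac12+\frac{\beta-1/2}{1+2\beta/\tau_1+\beta/(\gamma-1/2)}.$$

Theorems 2 and 3 let us take $\tau_0=0.01$, $\tau_1=0.0099$, $\gamma=0.52$, and $\beta=0.58$. The ratio is then at least $1/2+0.08/148>0.5005$, which proves Theorem 1.

### 4.2. A Charging Scheme for Greedy

For the analysis, run Greedy$(0)$ and the optimal algorithm separately on the same realization $X$. Each Greedy$(\tau)$ is a prefix of the first run. Let $M^*$ be the matching produced by the second.

Consider a vertex $v$ covered by an edge $f\in M^*$. At any moment of Greedy's run, define:

- $r(v)$, which is $\theta_v$ minus the number of probes Greedy has made at $v$;
- $T(v)$, the number of edges at $v$ that the optimal algorithm probes during its whole run and that Greedy has not probed so far.

Call $v$ *safe* if Greedy has not matched it and $T(v)\le r(v)$. Informally, a safe vertex can still afford the probes that lead to $f$.

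Initially $v$ is safe. Each probe by Greedy at $v$ lowers $r(v)$ by one and $T(v)$ by at most one, so an unsafe vertex stays unsafe. If Greedy has not matched $v$, then it has not probed $f$, and so $T(v)\ge1$. Hence a vertex that is dead in Greedy's run is unsafe.

When Greedy's probe of an edge $e$ makes $v$ unsafe, we give $f$ the *charge*
$$
\begin{cases}
p_e/p_f&\text{if the optimal algorithm never probes }e\text{, and }T(v)=r(v)\text{ just before Greedy's probe};\\
1&\text{otherwise.}
\end{cases}\tag{1}
$$
A failed probe can make $v$ unsafe only in the first case. Each $f\in M^*$ receives at most one charge through each endpoint.

**Lemma 1.** *For every $\tau\ge0$, the expected total charge given during Greedy$(\tau)$ is at most $2A(\tau)$.*

An edge $f\in M^*$ is *intact at $\tau$* if both endpoints are safe when Greedy$(\tau)$ ends. It is *crossing* if exactly one endpoint is dead when Greedy$(\tau_1)$ ends. It is *surplus* if it is neither intact at $\tau_0$ nor crossing.

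**Lemma 2.** *The following hold for every realization and every $f\in M^*$.*

*(i) If $f$ is not intact at $\tau$, then it receives a charge of at least 1 during Greedy$(\tau)$. No edge is intact at 0.*

*(ii) If $f$ is surplus, then its charges sum to at least $1+\tau_1$.*

### 4.3. Proof of Theorem 4

Let $R$ be the expected number of edges intact at $\tau_0$, and let $W$ be the expected number of surplus edges. Surplus edges help Greedy, intact edges help Hybrid, and all remaining edges of $M^*$ help Cut.

**Lemma 3.** *The expected rewards of the three candidates satisfy*
$$\mathsf{Greedy}\ge\tfrac12\mathsf{OPT}+\tfrac{\tau_1}{2}W,\qquad
\mathsf{Hybrid}\ge\tfrac12\mathsf{OPT}+(\gamma-\tfrac12)R,\qquad
\mathsf{Cut}\ge\beta(\mathsf{OPT}-R-W).$$

Multiply these inequalities by $2\beta/\tau_1$, $\beta/(\gamma-1/2)$, and 1, and add them. The terms in $R$ and $W$ cancel. Dividing by the sum of the multipliers gives Theorem 4. ∎

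## 5. Algorithm for Small Probabilities

Throughout this section, edges are weighted and $p_e\le\tau:=0.01$.

### 5.1. An LP over Single-Vertex Policies

Let $\mathcal P_v$ be the set of ordered lists of at most $\theta_v$ distinct edges at $v$, including the empty list. Following a list $\sigma$ means probing its entries in order until one succeeds. Let $\rho_e(\sigma)$ be the probability of reaching $e$. It is the product of $1-p_f$ over the entries $f$ before $e$, and it is 0 if $e\notin\sigma$. Our LP is
$$
\begin{aligned}
\max\quad&\sum_{e\in E}w_ep_ex_e\\
\text{subject to}\quad&x_e\le\sum_{\sigma\in\mathcal P_v}\lambda_v(\sigma)\rho_e(\sigma)&&\forall v\in V,\ e\ni v,\\
&\sum_{\sigma\in\mathcal P_v}\lambda_v(\sigma)=1&&\forall v\in V,\\
&x,\lambda\ge0.
\end{aligned}\tag{2}
$$
The variable $x_e$ represents the probability of probing $e$. Each endpoint must be able to supply this probability through its own distribution over lists.

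**Lemma 4.** *The value of LP (2) is at least $\mathsf{OPT}$. An optimal solution with polynomial support can be found in polynomial time.*

Fix such a solution. It suffices to probe every edge $e$ with probability at least $0.52x_e$.

### 5.2. Rounding with Forward Offers

Call $v$ *impatient* if $\theta_v\le30$ and *patient* otherwise. For $e=uv$, define
$$
k_{e,v}=\begin{cases}x_e\left(p_e+\dfrac{1-p_e}{\theta_v}\right)&\text{if }v\text{ is impatient},\\ x_ep_e&\text{if }v\text{ is patient},\end{cases}
\qquad
\alpha_e(t)=\exp\big(-(k_{e,u}+k_{e,v})t\big).
$$

**Algorithm 1 (Forward Offers).**

1. Every vertex $v$ independently draws a list $\sigma_v\sim\lambda_v$ and two uniform variables $Y_v,U_v\in[0,1]$. We call $Y_v$ its *time*.
2. In increasing order of time, every vertex $v$, whether alive or dead, walks through $\sigma_v$. On reaching $e=uv$, it does the following.
   - It flips an independent coin of bias $x_e/\sum_\sigma\lambda_v(\sigma)\rho_e(\sigma)$. It *offers* $e$ if the coin is heads and $U_v\le\alpha_e(Y_v)$.
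   - It probes $e$ if $e$ is offered, $Y_u>Y_v$, both endpoints are unmatched, and both endpoints *admit* $e$ under the rules below. Otherwise it simulates the probe.
   - It ends its walk if the probe, real or simulated, succeeds.

**Admission at an impatient vertex.** The vertex has one *slot* for each unit of patience. The $i$th entry of its own list is assigned slot $i$. Each offer it receives is assigned an independent, uniformly random slot. It admits an edge if no earlier real probe has used that edge's slot.

**Admission at a patient vertex.** The vertex admits a received offer if it has patience left. Suppose that at the start of its own walk it has $r$ units left, and $j$ entries of its list lead to later vertices. It admits a uniformly random subset of $\min\{r,j\}$ of these entries.

Both rules respect the patience constraints. An edge can be probed only by its earlier endpoint, so it is never probed twice.

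The choice between probing and simulating is made before the outcome is seen. We may therefore draw in advance an independent outcome $\xi_{v,e}\sim\mathrm{Bernoulli}(p_e)$ for each $v$ and $e\ni v$, and use it in $v$'s walk in either case. It follows that **the walks and offers of different vertices are independent**. Given $Y_v=t$, vertex $v$ offers $e$ with probability $x_e\alpha_e(t)$.

### 5.3. Proof of Theorem 2

The analysis uses the function $\psi(t)=-\ln\big(1-(\mathrm e^{t/2}-1)^2\big)$ on $[0,1]$, and three parameters for each vertex.

| Patience $\theta=\theta_v$ | $D_v$ | $Q_v$ | $L_v$ |
|---|---|---|---|
| $\theta=1$ | $1$ | $1$ | $0$ |
| $2\le\theta\le30$ | $1+\tau(\theta-1)/2$ | $2\left(\tau+\frac{1-\tau}{\theta}\right)D_v$ | $0$ |
| $\theta\ge31$ | $1-(1-\tau)^\theta$ | $2\tau$ | $\frac{3}{2\theta}+\frac{\pi}{8\sqrt\theta}$ |

**Lemma 5.** *Every vertex $v$ satisfies $\sum_{e\ni v}x_e\le\theta_v$ and $\sum_{e\ni v}k_{e,v}\le D_v$.*

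Fix an edge $e=uv$. Condition on $Y_v=t<Y_u$ and on a list $\sigma_v$ containing $e$. If $u$ is impatient, condition also on the slot that $e$ would be assigned at $u$.

A vertex $z\notin\{u,v\}$ *blocks $e$ at $u$* if $Y_z<t$, it offers $zu$, and at least one of the following holds:

- $\xi_{z,zu}=1$;
- $u$ is impatient and assigns this offer the same slot as $e$.

Blocking at $v$ is defined in the same way. The next two lemmas hold under the conditioning above.

**Lemma 6.** *We have*
$$\alpha_e(t)\Pr[\text{no vertex blocks }e]\ge\exp\big(-(D_u+D_v)t-(Q_u+Q_v)\psi(t)\big).$$

**Lemma 7.** *If $u$ is patient, the probability that it has no patience left at time $t$ is at most $\exp(-\theta_u(1-t)^2/2)$. If $v$ is patient, the probability that it does not admit $e$ is at most*
$$\frac{t+\frac12\sqrt{\theta_v\,t(2-t)}}{\theta_v(1-t)}.$$

Suppose that no vertex blocks $e$ and neither event in Lemma 7 occurs. Then $e$ is probed whenever $v$ offers it. Given $\sigma_v$ and $t$, this offer depends only on $U_v$ and on $v$'s own coins and outcomes, so it is independent of those three events.

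Multiply the two bounds in Lemma 7 by $1-t$ and integrate over $[0,1]$. The results are at most $1/\theta_u$ and $1/(2\theta_v)+\pi/(8\sqrt{\theta_v})$, because $\int_0^1\sqrt{t(2-t)}\,dt=\pi/4$.

Now apply a union bound, average over $\sigma_v$, and integrate over $t$, using $\Pr[Y_u>t]=1-t$ and $\alpha_e(t)\le1$. Adding the symmetric case in which $u$ is earlier gives
$$\Pr[e\text{ is probed}]\ge x_e\left(\int_0^1 2(1-t)\,\mathrm e^{-(D_u+D_v)t-(Q_u+Q_v)\psi(t)}\,dt-L_u-L_v\right).$$
Since $\mathrm e^{-y}\ge1-y$ for all real $y$, the exponential is at least
$$\mathrm e^{-2t}\big(1-(D_u+D_v-2)t-(Q_u+Q_v)\psi(t)\big).$$
Write $\mu(t)=2(1-t)\mathrm e^{-2t}$ and $\Psi=\int_0^1\psi(t)\mu(t)\,dt$. We have $\int_0^1\mu(t)\,dt=(1+\mathrm e^{-2})/2$ and $\int_0^1t\mu(t)\,dt=\mathrm e^{-2}$. Therefore
$$\Pr[e\text{ is probed}]\ge x_e\left(\frac{1+\mathrm e^{-2}}2-\Delta_u-\Delta_v\right),\quad\text{where }\Delta_v:=\mathrm e^{-2}(D_v-1)+\Psi Q_v+L_v.\tag{3}$$

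**Lemma 8.** *Every vertex satisfies $\Delta_v\le0.0235$.*

The factor in (3) is thus at least $0.5676-0.047>0.52$. A probed edge exists with probability $p_e$, so Lemma 4 completes the proof. ∎

## 6. Negative Results

One might hope to avoid Section 5 by letting Cut simulate the whole of Greedy. This fails because a vertex can spend its patience on an almost worthless edge.

**Proposition 1.** *For any $0\le\tau_1\le\tau_0<1$ and any black boxes, the best of Greedy, Hybrid, and Cut has approximation ratio at most $1/2+\tau_1$.*

*Proof.* Take a path on six vertices, each of patience 1. Its edge probabilities, in order, are $q,\ 1-\eta,\ 1,\ 1-\eta,\ q$, where $\tau_1<q<1-\eta<1$. Probing the second and fourth edges shows that $\mathsf{OPT}\ge2-2\eta$.

Greedy and Hybrid match the middle edge first, so they earn at most $1+2q$. In the simulation of Greedy$(\tau_1)$ all six vertices die, so Cut earns nothing. Let $\eta\to0$ and $q\to\tau_1$. ∎

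## Appendix A: Deferred Proofs

**Proof of Lemma 1.** Fix an edge $e$ with $p_e>\tau$ and an endpoint $v$. Condition on any history of Greedy after which it is about to probe $e$. Let $r\ge1$ be the remaining patience of $v$.

Call an edge *fresh* if Greedy has not yet probed it. Under the conditioning, the fresh edges have independent outcomes with their original probabilities. Every other edge at $v$ has failed, since $v$ is alive.

We show that the expected charge given through $v$ at this probe is at most $p_e$. Follow the optimal algorithm from its start, revealing fresh outcomes as it requests them. Stop at the first of the following events. In each case, $X_e$ is still unrevealed.

(a) *It is about to probe $e$.* If $X_e=0$, Greedy's probe lowers both $T(v)$ and $r(v)$ by one, so it cannot make $v$ unsafe. If $X_e=1$, the charge is at most 1 by (1). The expected charge is at most $p_e$.

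(b) *It is about to make its $r$th fresh probe at $v$, on an edge $f\ne e$.* If $X_f=0$, matching $v$ would require another fresh probe. So either $M^*$ does not cover $v$, or $T(v)>r$ and $v$ is already unsafe. Neither case gives a charge. If $X_f=1$, then $f\in M^*$, $T(v)=r$, and the optimal algorithm never probes $e$. The charge is then $p_e/p_f$, so the expected charge is $p_e$.

(c) *It has matched $v$.* It did so with fewer than $r$ fresh probes at $v$, so $T(v)<r$. The vertex becomes unsafe only if $X_e=1$, and the charge is then 1. The expected charge is $p_e$.

(d) *It ends without matching $v$.* There is no charge.

Summing over edges and endpoints bounds the expected total charge by
$$2\sum_{e:\,p_e>\tau}p_e\Pr[\text{Greedy probes }e]=2A(\tau).\qquad∎$$

**Proof of Lemma 2.** Since $f\in M^*$ exists, we have the following property.

(∗) If $p_f>\tau$, then some endpoint of $f$ is dead immediately after Greedy$(\tau)$ scans $f$.

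Indeed, either an endpoint was already dead, or Greedy probes $f$ and matches it.

*Part (i).* By (1), it suffices to find an endpoint made unsafe during Greedy$(\tau)$ by a probe $e$ with $p_e\ge p_f$. If $p_f>\tau$, then (∗) provides one. If $p_f\le\tau$, then some endpoint is made unsafe because $f$ is not intact, and every probe of Greedy$(\tau)$ has $p_e>p_f$. Taking $\tau=0$ in (∗) shows that no edge is intact at 0.

*Part (ii).* When Greedy$(\tau_1)$ ends, a surplus edge has either two dead endpoints or none.

If both are dead, then $f$ receives two charges during Greedy$(\tau_1)$. One is at least 1 by part (i). The other is caused by some probe $e$ and is at least $\min\{1,p_e/p_f\}\ge p_e>\tau_1$.

If neither is dead, then $p_f\le\tau_1$ by (∗). As $f$ is not intact at $\tau_0$, a probe $e$ with $p_e>\tau_0$ made one of its endpoints unsafe. That probe failed, because the endpoint is still alive. The charge was therefore $p_e/p_f>\tau_0/\tau_1\ge1+\tau_1$. ∎

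**Proof of Lemma 3.** Lemmas 1 and 2 give
$$2A(0)\ge\mathsf{OPT}+\tau_1W,\qquad 2A(\tau_0)\ge\mathsf{OPT}-R.\tag{4}$$
The first inequality is the bound for Greedy.

*Hybrid.* Condition on a history $h$ of Greedy$(\tau_0)$, and call the edges not probed in $h$ fresh. We define an algorithm for the residual instance by imitating the optimal algorithm and answering its requests as follows.

- For an edge probed in $h$, return the outcome recorded in $h$.
- Probe a fresh edge if, at each endpoint $v$, the vertex is alive after $h$ and the request is among the first $r(v)$ fresh requests at $v$. Here $r(v)$ is the patience remaining after $h$.
- Simulate every other request.

A fresh edge between vertices that are alive after $h$ has probability at most $\tau_0$, since otherwise Greedy would have probed it. So every real probe is on a residual edge, and the remaining patience is respected. The real successes belong to the imitated matching, so no probe touches a matched vertex.

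The imitated run has the distribution of the optimal run conditioned on $h$. An edge of its matching is really matched whenever both endpoints are safe. The expected optimum of the residual instance is thus at least $R$. By (4),
$$\mathsf{Hybrid}\ge A(\tau_0)+\gamma R\ge\tfrac12\mathsf{OPT}+(\gamma-\tfrac12)R.$$

*Cut.* Fix the simulated history $h$ and its dead set $S$. On the bipartite instance, imitate the optimal algorithm again. For an edge probed in $h$, return the outcome recorded in $h$. Probe every other requested edge between $S$ and $V\setminus S$, and simulate the rest. This is feasible, because the real probes are a subset of the probes in a feasible run.

The real outcomes are independent of $h$. The imitated run therefore has the distribution of the optimal run in Section 4.2, conditioned on Greedy$(\tau_1)$ having history $h$. An edge of $M^*$ that was probed in $h$ has both endpoints in $S$, so every crossing edge is really probed and matched.

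The simulated history has the same distribution as a true history. Averaging over $h$, the expected optimum of the bipartite instance is at least the expected number of crossing edges, which is at least $\mathsf{OPT}-R-W$. BipartiteBB earns at least a $\beta$ fraction of this. ∎

**Proof of Lemma 4.** Let $x_e$ be the probability that the optimal algorithm probes $e$. Fix $v$ and the outcomes of all edges not at $v$. Let $\sigma\in\mathcal P_v$ list the probes that the algorithm would make at $v$ if every edge at $v$ failed.

The true run agrees with this hypothetical run until the first success at $v$, and makes no probes at $v$ afterward. So it probes $e\ni v$ with conditional probability $\rho_e(\sigma)$. Taking $\lambda_v$ to be the distribution of $\sigma$ gives a feasible solution of value $\mathsf{OPT}$.

The dual of (2) minimizes $\sum_vb_v$ over $a\ge0$ and $b$, subject to
$$a_{e,u}+a_{e,v}\ge w_ep_e\quad\forall e=uv,\qquad b_v\ge\sum_{e\ni v}a_{e,v}\rho_e(\sigma)\quad\forall v,\ \sigma\in\mathcal P_v.$$
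Separating the second family amounts to finding the best list for $v$ under the rewards $a_{e,v}/p_e$. By exchanging adjacent entries, some best list is sorted by decreasing reward. Number the edges at $v$ in that order. The best value from edges $i,i+1,\dots$ with $r\ge1$ probes satisfies
$$F(i,r)=\max\{F(i+1,r),\ a_{i,v}+(1-p_i)F(i+1,r-1)\},$$
with $F=0$ when no edges or probes remain. This is the dynamic program of Purohit et al. (2019).

The ellipsoid method therefore solves the dual using polynomially many lists. Solving (2) restricted to those lists gives an optimal primal solution (Schrijver 1998, Chapter 14). ∎

**Proof of Lemma 5.** Both sums are linear in $x$ with nonnegative coefficients. By (2), it suffices to bound them when $x_e=\rho_e(\sigma)$ for a single list $\sigma$. The first bound holds because $\sigma$ has at most $\theta=\theta_v$ entries.

For the second, pad $\sigma$ to length $\theta$ with entries of probability zero, which cannot decrease the sum. Let $s_i$ be the probability that the first $i$ entries fail. If $v$ is patient, the sum equals $1-s_\theta\le1-(1-\tau)^\theta$. If $v$ is impatient, it equals
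$$1-s_\theta+\frac1\theta\sum_{i=1}^\theta s_i=1+\frac1\theta\sum_{i=1}^\theta(s_i-s_\theta)\le1+\frac1\theta\sum_{i=1}^\theta(\theta-i)\tau=D_v.\qquad∎$$

**Proof of Lemma 6.** For $z\notin\{u,v\}$, let $a_z=k_{zu,u}$ and $b_z=k_{zv,v}$. Missing edges are treated as having $x=0$.

*Step 1: A single neighbor.* Let $E_u$ be the event that $z$'s walk reaches $zu$, the coin for $zu$ is heads, and one of the two listed blocking conditions holds at $u$. Define $E_v$ likewise. These events are jointly independent of $(Y_z,U_z)$, and have probabilities $a_z$ and $b_z$.

One of the functions $\alpha_{zu},\alpha_{zv}$ dominates the other. By symmetry, assume $\alpha_{zu}\ge\alpha_{zv}$. Put $b'=\Pr[E_v\setminus E_u]\le b_z$ and $\delta_z=a_z+b'$, so that $\delta_z\le\min\{1,a_z+b_z\}$. Both offers use the same variable $U_z$. Given $Y_z=s<t$, vertex $z$ therefore blocks $e$ with probability
$$a_z\alpha_{zu}(s)+b'\alpha_{zv}(s)\le a_z\mathrm e^{-a_zs}+b'\mathrm e^{-b's}.$$
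Integrating over $s\in[0,t]$ and using convexity, the probability that $z$ does not block $e$ is at least
$$\mathrm e^{-a_zt}+\mathrm e^{-b't}-1\ \ge\ 2\mathrm e^{-\delta_zt/2}-1\ =\ \exp\big(-\delta_zt-\psi(\delta_zt)\big).\tag{5}$$

The expansion $\psi(t)=\sum_{n\ge1}(\mathrm e^{t/2}-1)^{2n}/n$ converges on $[0,1]$. It shows that $\psi$ is a power series with nonnegative coefficients and leading term $t^2/4$. In particular, $\psi(\delta_zt)\le\delta_z^2\psi(t)$.

*Step 2: Combining the neighbors.* Different vertices block independently, so we may multiply the bounds (5). By Lemma 5,
$$k_{e,u}+k_{e,v}+\sum_z\delta_z\le D_u+D_v.$$
It remains to show that $\sum_z\delta_z^2\le Q_u+Q_v$.

Let $\kappa_v=\tau+(1-\tau)/\theta_v$ if $v$ is impatient and $\kappa_v=\tau$ otherwise. Then $a_z\le\kappa_u$ and $b_z\le\kappa_v$. Also, $Q_v=2\kappa_v\max\{1,D_v\}$ whenever $\theta_v\ge2$. There are three cases.

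- If $\theta_u=\theta_v=1$, then $\sum_z\delta_z^2\le\sum_z\delta_z\le2=Q_u+Q_v$.
- If $\theta_u,\theta_v\ge2$, then $\sum_z\delta_z^2\le2\sum_z(a_z^2+b_z^2)\le2\kappa_uD_u+2\kappa_vD_v\le Q_u+Q_v$.
- Otherwise, say $\theta_u=1<\theta_v$. Then $\delta_z^2\le\delta_z(a_z+b_z)\le a_z+(a_z+b_z)b_z$. Summing gives at most $1+\kappa_v(1+D_v)\le Q_u+Q_v$. ∎

**Proof of Lemma 7.** The number of offers that $u$ receives before time $t$ is a sum of independent indicators. Its mean is at most $t\theta_u$ by Lemma 5. By the Chernoff bound, it reaches $\theta_u$ with probability at most $(t\mathrm e^{1-t})^{\theta_u}$. The first claim follows from $\ln t\le-(1-t)-(1-t)^2/2$.

For the second claim, write $\theta=\theta_v$, and call a vertex *late* if its time exceeds $t$. Pad $\sigma_v$ to $\theta$ entries using dummy neighbors, which have independent uniform times and make no offers. Let $J$ count the late vertices on the padded list, and let $K$ count the offers that $v$ receives before time $t$. Define
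$$Z=\frac{(K+J-\theta)^+}{J},$$
with $Z=0$ when $J=0$. In the admission rule we have $r\ge(\theta-K)^+$ and $1\le j\le J$. So $v$ refuses $e$ with conditional probability $(1-r/j)^+\le Z$, and it suffices to bound $\mathbb E[Z\mid u\text{ is late}]$.

*Step 1: Comparing the entries.* Remove the conditioning on $u$ being late, and count $u$ in $K$ whenever it is not late. This leaves $\mathbb E[Z\mid u\text{ is late}]$ unchanged. For any other vertex $z$ on the padded list,
$$\mathbb E[Z\mid u\text{ is late}]\le\mathbb E[Z\mid z\text{ is late}].$$
To see this, note that vertices other than $u$ and $z$ have the same distribution on both sides. The unconditioned member of $\{u,z\}$ adds one to $J$ with probability $1-t$. Otherwise it adds at most one to $K$ on the left, and exactly one on the right. The inequality follows because $Z$ is nondecreasing in $K$.

Summing over the $\theta$ entries gives
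$$\theta(1-t)\,\mathbb E[Z\mid u\text{ is late}]\le\mathbb E[JZ]\le\mathbb E[(K+J-\theta)^+].\tag{6}$$

*Step 2: Bounding the overflow.* The variable $N=K+J$ is a sum of independent indicators, one for each vertex. The indicator of $u$ equals 1. For $z\ne u$, let $\eta_z\le tx_{zv}$ be the probability that $z$ makes an offer to $v$ before time $t$.

If $z$ is on the list, its indicator has mean $1-t+\eta_z$ and variance at most $t(1-t)+\eta_z$. Otherwise its mean and variance are at most $\eta_z$. Since $\sum_z\eta_z\le t\theta$,
$$\mathbb E N\le1+(\theta-1)(1-t)+t\theta=\theta+t,\qquad\operatorname{Var}N\le\theta t(2-t).$$
Therefore
$$\mathbb E[(N-\theta)^+]\le t+\tfrac12\mathbb E|N-\mathbb EN|\le t+\tfrac12\sqrt{\theta t(2-t)}.$$
Substituting into (6) proves the claim. ∎

**Proof of Lemma 8.** We have $\psi(1)<0.5462$. The power series of $\psi$ then gives $\psi(t)\le t^2/4+0.2962\,t^3$ on $[0,1]$. Direct integration yields
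$$\int_0^1t^2\mu(t)\,dt=\frac{9\mathrm e^{-2}-1}{4}<0.05451,\qquad\int_0^1t^3\mu(t)\,dt=\frac{23\mathrm e^{-2}-3}{4}<0.02818.$$
Hence $\Psi<0.022$. We also use $0.1353<\mathrm e^{-2}<0.1354$. Write $\theta=\theta_v$.

If $\theta=1$, then $\Delta_v=\Psi<0.022$.

If $2\le\theta\le30$, then
$$\Delta_v\le0.1354\,\frac{\theta-1}{200}+0.044\left(0.01+\frac{0.99}{\theta}\right)\left(1+\frac{\theta-1}{200}\right).$$
The right side is convex in $\theta$. It is below 0.0231 at $\theta=2$ and below 0.0219 at $\theta=30$.

If $\theta\ge31$, let $L(\theta)=3/(2\theta)+\pi/(8\sqrt\theta)$, so that
$$\Delta_v\le L(\theta)-0.1353\cdot0.99^\theta+0.00044.$$
It suffices to show that $L(\theta)-0.1353\cdot0.99^\theta\le0.023$. For $\theta\ge415$, this follows from $L(\theta)\le L(415)<0.0229$.

For smaller $\theta$, bound the convex function $0.99^\theta$ from below by its tangent at a point $m$. This gives the upper bound
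$$g_m(\theta)=L(\theta)-0.1353\cdot0.99^m\big(1+(\theta-m)\ln0.99\big).$$
The function $g_m$ is convex, so we need only check the endpoints of each interval below. Values are rounded up.

| Interval | $m$ | $g_m$ at left endpoint | $g_m$ at right endpoint |
|---|---|---|---|
| $[31,100]$ | 40 | 0.0203 | 0.0184 |
| $[100,200]$ | 150 | 0.0093 | 0.0204 |
| $[200,415]$ | 315 | 0.0230 | 0.0230 |

In every case, $\Delta_v\le0.0235$. ∎
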